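\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={6.5in,9.5in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}

\title{A Short Proof of Nonreversible Homoclinic Snaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near a heteroclinic cycle between an equilibrium $E$ and a periodic orbit $P$, the homoclinic orbits to $E$ may form a single curve which turns back and forth infinitely often in the parameter plane. Knobloch, Rie{\ss} and Vielitz proved this for two-parameter families in $\R^3$ without reversible or Hamiltonian structure, using exponential expansions for the Shilnikov problem near $P$. We give a short, self-contained proof which needs no such expansions. Our unknowns are the instantaneous growth rates along the passage near $P$. They determine the orbit and both parameters, and they are the fixed point of one contraction in the supremum norm. We also describe the turning points of the curve under a weaker assumption than before.
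\end{abstract}

{\bf AMS subject classifications.} 34C37, 37C29, 37G25

\section{Introduction}

Let $E$ be a hyperbolic equilibrium and $P$ a hyperbolic periodic orbit of a differential equation. An {\sl EtoP cycle} consists of $E$, $P$, an orbit from $E$ to $P$ (the EtoP connection) and an orbit from $P$ back to $E$ (the PtoE connection). A homoclinic orbit to $E$ which follows the cycle once is called one-homoclinic. When such an orbit is continued in parameters, it may gain ever more turns around $P$ while the parameters keep oscillating. This is known as {\sl homoclinic snaking}.

The phenomenon is best known in reversible Hamiltonian systems \cite{WC}. There Beck, Knobloch, Lloyd, Sandstede and Wagenknecht \cite{BKLSW} derived the snaking diagram from the bifurcation diagram of the connecting orbits. For later developments see \cite{ABC,RS} and the survey \cite{BHL}. The hypotheses of this theory have been verified in examples by computer-assisted proofs \cite{BDL}.

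In systems without such structure, a homoclinic orbit is continued in two parameters. Snaking of this kind was found numerically in a laser model by Krauskopf, Oldeman and Rie{\ss} \cite{KO,KrR}. Homoclinic orbits near a single EtoP cycle were constructed by Lin's method in \cite{Ra,KnR}, and the shape of the curve was explained by leading order and geometric arguments in \cite{CKKOR}. The theorem which describes the whole curve is due to Knobloch, Rie{\ss} and Vielitz \cite[Theorem~2.1]{KRV}, and we know of no other proof than theirs.

That proof follows the scheme of \cite{BKLSW} and has two stages. The first is a lemma on the Shilnikov problem near $P$ \cite[Lemma~3.1]{KRV}. It provides exponential expansions of the solutions and of their derivatives with respect to phase, parameters and flight time. For its proof the reader is referred to the analogous result for slow/fast systems, cf.\ \cite{KSS}. In the second stage the expansions are inserted into three coupling equations. After a change of the flight time, these are solved by three successive applications of the implicit function theorem.

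In this paper we prove the same theorem, Theorem~\ref{t:snaking} below, without the first stage. Near $P$ the stable and unstable coordinates obey equations of the form $\dot v^s=p^sv^s$ and $\dot v^u=p^uv^u$. We regard the rates $p^s(t)$, $p^u(t)$, and a third coefficient for the phase, as the unknowns. Given these, the orbit is obtained by quadrature, and the parameters are read off from its end points. Evaluating the true rates along this orbit defines a map, and this map is a contraction simply because $te^{-\beta t}$ is bounded for $t\ge0$, $\beta>0$. Its fixed point gives existence, uniqueness and the asymptotics together. No weighted norms and no estimates of derivatives of solutions are needed.

The setting, the coupling conditions and the equation for the limiting phase are those of \cite{KRV}. Prescribing the stable coordinate at the entrance and the unstable one at the exit, and solving by successive approximation, is Shilnikov's idea \cite{Sh}, see also \cite{De}. Freezing the coefficients of a quasilinear boundary value problem is classical as well, see for instance \cite{Op}. Our contribution is to combine these devices so that the parameters are found by the same iteration as the orbit.

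Section~\ref{s:setup} contains the hypotheses, the snaking theorem and two supplements to it. The proofs are given in Section~\ref{s:analysis}, and Section~\ref{s:disc} closes with some comments.

\section{Setup and main results}\label{s:setup}

Throughout, smooth means $C^\infty$, all norms are maximum norms, and $S^1=\R/2\pi{\mathbb Z}$. Functions on $S^1$ are identified with $2\pi$-periodic functions on $\R$. Let $Q=J_1\times J_2$ be a compact rectangle with $0$ in its interior, and let $f$ be smooth. We study
\begin{equation}\label{e:system}
 \dot x=f(x,\lambda),\qquad x\in\R^3,\quad \lambda=(\lambda_1,\lambda_2)\in Q .
\end{equation}

\begin{Hypothesis}\label{h:general}
For every $\lambda\in Q$:
\begin{enumerate}
\item $E=0$ is a hyperbolic equilibrium with $\dim W^u(E,\lambda)=1$ and $\dim W^s(E,\lambda)=2$;
\item $P=P(\lambda)$, depending smoothly on $\lambda$, is a hyperbolic periodic orbit of minimal period $2\pi$ with positive Floquet multipliers and nontrivial Floquet exponents $\alpha^s(\lambda)<0<\alpha^u(\lambda)$.
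\end{enumerate}
\end{Hypothesis}

The remaining hypotheses are expressed in Fenichel coordinates $v=(v^c,v^s,v^u)\in S^1\times\R^2$ near $P$. In these coordinates \eqref{e:system} reads
\begin{equation}\label{e:fenichel}
 \dot v^c=1+a^c(v,\lambda)\,v^sv^u,\qquad
 \dot v^s=a^s(v,\lambda)\,v^s,\qquad
 \dot v^u=a^u(v,\lambda)\,v^u ,
\end{equation}
where $a=(a^c,a^s,a^u)$ is smooth and $a^i(v^c,0,0,\lambda)=\alpha^i(\lambda)$ for $i=s,u$.

These coordinates are thus part of the data, but we recall why they exist. By the stable manifold theorem, the local manifolds $W^s(P)$, $W^u(P)$ and their asymptotic phase maps $\pi^s$, $\pi^u$ into $S^1$ are smooth, jointly with $\lambda$, and the asymptotic phases advance at unit speed along orbits \cite{Fe}. As the multipliers are positive, both manifolds are cylinders. So there are coordinates $(\theta,v^s,v^u)$ in which $W^s(P)=\{v^u=0\}$, $W^u(P)=\{v^s=0\}$, and $\theta$ is the phase on $P$. Replace $\theta$ by $v^c=\pi^s(\theta,v^s)+\pi^u(\theta,v^u)-\theta$. Then $\dot v^c-1$ vanishes on both manifolds and is therefore divisible by $v^sv^u$. By invariance, $\dot v^i$ is divisible by $v^i$ for $i=s,u$. The quotient $a^i$ has mean $\alpha^i$ along $P$, and it becomes constant there once $v^i$ is multiplied by the periodic factor $\exp\int_0^{v^c}(\alpha^i-a^i(\varphi,0,0,\lambda))\,d\varphi$.

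As in \cite{KRV} we work in $N=S^1\times I\times I$, where $I=[-\delta,\delta]$ and $\delta>0$ is sufficiently small. To be specific, choose $0<\beta<\min_Q\{|\alpha^s|,\alpha^u\}$. On a fixed neighbourhood of $P$ let $K$ be a Lipschitz constant of $a$ in $(v,\lambda)$ which also exceeds $\sup|a|$. Take $\delta$ so small that $N$ lies inside this neighbourhood and
\begin{equation}\label{e:delta}
 a^s<-\beta,\quad a^u>\beta\quad\text{on }N\times Q,\qquad\qquad K\delta\le\beta .
\end{equation}
This choice involves only the flow near $P$, and not the functions $g$, $z$, $h^c$, $h^u$ below. We use the faces
\[
 \Sigma^{in}=N\cap\{v^s=\delta\},\qquad \Sigma^{out}=N\cap\{v^u=\delta\}
\]
as cross-sections. The PtoE connections are recorded by the set
\[
 \Gamma=\{(\varphi,\lambda)\in S^1\times Q:\ (\varphi,0,\delta)\in W^s(E,\lambda)\}.
\]

\begin{Hypothesis}\label{h:PtoE}
\begin{enumerate}
\item $\Gamma=\{\lambda_2=z(\varphi,\lambda_1)\}$ for a smooth function $z:S^1\times J_1\to J_2$.
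\item There are $\epsilon>0$, a neighbourhood $U_\Gamma$ of $\Gamma$ and a smooth function $g:U_\Gamma\to I$ such that, for $(\varphi,\lambda)\in U_\Gamma$ and $|v^s|<\epsilon$,
\[
 (\varphi,v^s,\delta)\in W^s(E,\lambda)\cap\Sigma^{out}\iff v^s=g(\varphi,\lambda).
\]
\item $|g_{\lambda_2}|\ge b>0$ on $U_\Gamma$.
\end{enumerate}
\end{Hypothesis}

In particular $\Gamma$ is the zero set of $g$. We turn to the EtoP connection.

\begin{Hypothesis}\label{h:EtoP}
The set $W^u(E,\lambda)\cap\Sigma^{in}$ is the point $(h^c(\lambda),\delta,h^u(\lambda))$, where $h^c:Q\to S^1$ and $h^u:Q\to I$ are smooth and satisfy:
\begin{enumerate}
\item $h^u(0,\lambda_2)=0$ and $h^u_{\lambda_1}(0,\lambda_2)\neq0$ for all $\lambda_2\in J_2$;
\item the function $\chi(\varphi):=h^c(0,z(\varphi,0))$ obeys $|\chi'|\le q$ for some $q<1$.
\end{enumerate}
\end{Hypothesis}

Since $Q$ is simply connected, we may take $h^c$, and with it $\chi$, to be real-valued.

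By these hypotheses there are EtoP cycles for $\lambda\in\{0\}\times I_2$, where $I_2=z(S^1,0)$. We call them the primary cycles, and we regard $I_2$ as lying in the interior of $J_2$.\footnote{If $I_2$ reaches $\partial J_2$, extend the data smoothly a little beyond $Q$. The proof is the same, but $(\lambda_1(L),\lambda_2(L))$ may then lie outside $Q$ for some $L$.}

As in \cite{KRV}, only orbits close to the primary cycles are considered. Accordingly we take $U_\Gamma$ compact and, if $h^u$ has zeros with $\lambda_1\ne0$, shorten $J_1$ to exclude them. (Such zeros could carry other cycles with snaking curves of their own.) A {\sl one-homoclinic orbit with flight time $2L$} is a homoclinic orbit to $E$ which enters $N$ through $\Sigma^{in}$, stays in $N$ for time $2L$, and then meets $\Sigma^{out}$ at a point with $(v^c,\lambda)\in U_\Gamma$ and $|v^s|<\epsilon$.

The following is the main result of \cite{KRV}.

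\begin{Theorem}\label{t:snaking}
Under Hypotheses~\ref{h:general}--\ref{h:EtoP} there exist $L_0>0$ and $\lambda_1,\lambda_2:(L_0,\infty)\to\R$ with the following property. For $L>L_0$ and $\lambda\in Q$, equation \eqref{e:system} has a one-homoclinic orbit with flight time $2L$ precisely when $\lambda=(\lambda_1(L),\lambda_2(L))$. Furthermore
\begin{align}
 \lambda_1(L)&=\frac{\hat a_u(L)}{h^u_{\lambda_1}(0,z(\varphi_0^*(L)+2L,0))}\,
 e^{-2\alpha^u(0,z(\varphi_0^*(L)+2L,0))L}\,\big(1+O(e^{-\eta L})\big),\label{e:l1}\\[1ex]
 \lambda_2(L)&=z(\varphi_0^*(L)+2L,0)+O(e^{-\eta L}),\label{e:l2}
\end{align}
where $\eta>0$, the function $\varphi_0^*$ is smooth and $2\pi$-periodic, and $\hat a_u$ lies between two positive constants.
\end{Theorem}

The construction yields some further information.

\begin{Lemma}\label{l:fine}
In Theorem~\ref{t:snaking}, for suitable $\eta>0$:
\begin{enumerate}
\item $\lambda_1$ and $\lambda_2$ are smooth, and every derivative of the remainder in \eqref{e:l2} is $O(e^{-\eta L})$;
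\item $\hat a_u$ can be chosen continuous and $2\pi$-periodic.
\end{enumerate}
\end{Lemma}

The last statement locates the turning points of the snaking curve. It was obtained in \cite{KRV} for $q<1/2$; we need only $q<1$.

\begin{Lemma}\label{l:shape}
Suppose in addition that all critical points of $z(\cdot,0)$ are nondegenerate. The map $\Phi(L)=\varphi_0^*(L)+2L$ is a diffeomorphism of $\R$. For large $L$, the function $\lambda_2'$ has exactly one zero near each point $\Phi^{-1}(\hat\varphi)$ with $z_\varphi(\hat\varphi,0)=0$, and no other zeros. At these zeros $\lambda_2''\ne0$.
\end{Lemma}

\section{Snaking analysis}\label{s:analysis}

We write $T=2L$ and treat $v^c$ as a real variable. On the compact set $D=\{(\tau,\lambda)\in S^1\times Q:(h^c(\lambda)+\tau,\lambda)\in U_\Gamma\}$ define
\[
 G(\tau,\lambda)=\big(h^u(\lambda),\,g(h^c(\lambda)+\tau,\lambda)\big).
\]
By Hypotheses~\ref{h:PtoE} and \ref{h:EtoP}, for large $T$ the one-homoclinic orbits with flight time $T$ correspond to the solutions $v:[0,T]\to N$ of \eqref{e:fenichel} with
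\begin{equation}\label{e:coupling}
 v^c(0)=h^c(\lambda),\qquad v^s(0)=v^u(T)=\delta,\qquad
 G\big(v^c(T)-v^c(0),\lambda\big)=\big(v^u(0),v^s(T)\big).
\end{equation}
(The condition $|v^s(T)|<\epsilon$ is then automatic by \eqref{e:delta}.)

We first solve the last equation for $\lambda$. Since $\chi$ is periodic and $\chi'<1$, the map $\theta\mapsto\theta-\chi(\theta)$ is a diffeomorphism of $\R$ which commutes with the shift by $2\pi$. Let $\theta^*$ be its inverse, and put
\begin{equation}\label{e:phi}
 \lambda^0(\tau)=\big(0,z(\theta^*(\tau),0)\big),\qquad \varphi_0^*(L)=\theta^*(2L)-2L .
\end{equation}
Both functions are smooth and $2\pi$-periodic.

\begin{Lemma}\label{l:inverse}
There are $\rho>0$ and a smooth map $\Lambda:S^1\times[-\rho,\rho]^2\to Q$ with $\Lambda(\tau,0)=\lambda^0(\tau)$ such that, for $|y|\le\rho$,
\[
 (\tau,\lambda)\in D\ \text{ and }\ G(\tau,\lambda)=y\quad\iff\quad\lambda=\Lambda(\tau,y).
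\]
\end{Lemma}

\begin{proof}
Set $\theta=h^c(\lambda)+\tau$. Then $G=0$ means $\lambda=(0,z(\theta,0))$, and in that case $\theta=\chi(\theta)+\tau$. Hence the zero set of $G$ is the circle $C={\rm graph}\,\lambda^0$, which lies in the interior of $D$. On $C$ we have $h^u_{\lambda_2}=0$ and, because $g$ vanishes on $\Gamma$, also $g_\varphi=-g_{\lambda_2}z_\varphi$. Therefore
\[
 \det D_\lambda G=h^u_{\lambda_1}\,(g_\varphi h^c_{\lambda_2}+g_{\lambda_2})=h^u_{\lambda_1}\,g_{\lambda_2}\,(1-\chi'(\theta))\neq0\qquad\text{on }C .
\]
So $(\tau,\lambda)\mapsto(\tau,G(\tau,\lambda))$ is injective on the compact set $C$ and a local diffeomorphism at each of its points. It thus maps an open neighbourhood $V$ of $C$ diffeomorphically onto a neighbourhood of $S^1\times\{0\}$. Let $(\tau,\Lambda(\tau,y))$ be the inverse. On the compact set $D\setminus V$ the function $|G|$ has a positive lower bound, so every sufficiently small $\rho$ will do.
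\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:snaking}]
Consider the complete metric space
\[
 \cP=\big\{p=(p^c,p^s,p^u)\in C([0,T],\R^3):\ \|p\|\le K,\ \ p^s\le-\beta,\ \ p^u\ge\beta\big\}
\]
with the supremum norm. For $p\in\cP$ define, in this order,
\begin{gather}
 v^s(t)=\delta\exp\Big(\int_0^tp^s\Big),\qquad
 v^u(t)=\delta\exp\Big(-\int_t^Tp^u\Big),\qquad
 d(t)=\int_0^tp^cv^sv^u,\label{e:def1}\\
 \lambda=\Lambda\big(T+d(T),\,v^u(0),\,v^s(T)\big),\qquad
 v^c(t)=h^c(\lambda)+t+d(t),\label{e:def2}
\end{gather}
and finally
\[
 F(p)(t)=a(v(t),\lambda).
\]
All $O$-terms below refer to $T\to\infty$ and are uniform in $p$ and $t$.

\medskip
{\bf $F$ is a contraction.}
Let $\Delta$ denote the difference between the values of a quantity at two elements of $\cP$. The exponential function has Lipschitz constant $e^{-r}$ on $(-\infty,-r]$, so
\begin{equation}\label{e:est}
\begin{aligned}
 0<v^s(t)&\le\delta e^{-\beta t},&\qquad |\Delta v^s(t)|&\le\delta\,t\,e^{-\beta t}\,\|\Delta p\|,\\
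 0<v^u(t)&\le\delta e^{-\beta(T-t)},& |\Delta v^u(t)|&\le\delta\,(T-t)\,e^{-\beta(T-t)}\,\|\Delta p\| .
\end{aligned}
\end{equation}
It follows that $v^sv^u\le\delta^2e^{-\beta T}$ and $|\Delta(v^sv^u)|\le\delta^2Te^{-\beta T}\|\Delta p\|$. Hence $d(t)$, $v^u(0)$ and $v^s(T)$ are $O(Te^{-\beta T})$, and they have Lipschitz constants $O(T^2e^{-\beta T})$ with respect to $p$.

For large $T$, therefore, $\lambda$ is well defined, and \eqref{e:delta} shows that $F$ maps $\cP$ into itself. As $\Lambda$ and $h^c$ are Lipschitz, $\lambda$ and $v^c(t)$ also have Lipschitz constants $O(T^2e^{-\beta T})$. Using $te^{-\beta t}\le1/(2\beta)$ in \eqref{e:est}, and then $K\delta\le\beta$, we get for large $T$
\begin{equation}\label{e:contr}
 \|\Delta F\|\le K\max\Big\{\frac{\delta}{2\beta},\,O(T^2e^{-\beta T})\Big\}\|\Delta p\|\le\frac12\|\Delta p\| .
\end{equation}
So $F$ has exactly one fixed point. We call the associated parameter value $(\lambda_1(L),\lambda_2(L))$.

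\medskip
{\bf Fixed points correspond to one-homoclinic orbits.}
For each $p\in\cP$, the pair $(v,\lambda)$ given by \eqref{e:def1}, \eqref{e:def2} satisfies \eqref{e:coupling}, by Lemma~\ref{l:inverse}. It also satisfies
\begin{equation}\label{e:frozen}
 \dot v^c=1+p^cv^sv^u,\qquad \dot v^s=p^sv^s,\qquad \dot v^u=p^uv^u .
\end{equation}
If $p=F(p)$, this system is \eqref{e:fenichel}, and we have a one-homoclinic orbit with flight time $T$.

Conversely, let $\lambda\in Q$ and $v:[0,T]\to N$ solve \eqref{e:fenichel} and \eqref{e:coupling}. Then $p:=a(v(\cdot),\lambda)$ belongs to $\cP$, and \eqref{e:frozen} holds. Integration shows that $v^s$ and $v^u$ are given by \eqref{e:def1}, and that $v^c(t)=h^c(\lambda)+t+d(t)$. By \eqref{e:est}, $v^u(0)$ and $v^s(T)$ lie in $[0,\rho]$ for large $T$. Lemma~\ref{l:inverse} now shows that $\lambda$ is given by \eqref{e:def2}. Thus $p=F(p)$, and so $\lambda=(\lambda_1(L),\lambda_2(L))$.

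\medskip
{\bf Asymptotics.}
From \eqref{e:def2} we read off
\begin{equation}\label{e:lam}
 \lambda=\lambda^0(T)+O(Te^{-\beta T}).
\end{equation}
In view of \eqref{e:phi}, the second component is \eqref{e:l2}, for any $\eta<2\beta$.

For the first component write $h^u(\lambda)=\lambda_1k(\lambda)$, where $k$ is smooth and $k(0,\lambda_2)=h^u_{\lambda_1}(0,\lambda_2)\neq0$, and write $a^u=\alpha^u(\lambda)+A^u$. The equation $h^u(\lambda)=v^u(0)$ becomes
\begin{equation}\label{e:exact}
 \lambda_1=\frac{\delta e^{-m}}{k(\lambda)}\,e^{-\alpha^u(\lambda)T},\qquad m:=\int_0^TA^u(v(t),\lambda)\,dt .
\end{equation}
Since $A^u$ vanishes on $P$, we have $|A^u|\le K(|v^s|+|v^u|)$, and \eqref{e:est} gives $|m|\le2K\delta/\beta\le2$. By \eqref{e:lam}, replacing $\lambda$ by $\lambda^0(T)$ in $k$ and $\alpha^u$ changes \eqref{e:exact} by a factor $1+O(T^2e^{-\beta T})$. This proves \eqref{e:l1}, with $\hat a_u=\delta e^{-m}\in[\delta e^{-2},\delta e^2]$.
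\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:fine}]
(i) Rescale $[0,T]$ to $[0,1]$, so that $\cP$ no longer depends on $T$. The map $F$ is built from integrations, products and substitutions into smooth functions with bounded derivatives. Hence it is smooth in $(p,T)$ for $p$ in the interior of $\cP$, and each of its partial derivatives is bounded by a polynomial in $T$. The fixed point is an interior point, because the bounds on $a$ are strict. By \eqref{e:contr} we have $\|({\rm id}-D_pF)^{-1}\|\le2$. So the fixed point, and with it $\lambda$, depends smoothly on $T$. Differentiating $p=F(p,T)$ repeatedly shows that each $T$-derivative of $p$ is polynomially bounded.

The quantities $v^u(0)$, $v^s(T)$ and $v^sv^u$ are exponentials of size $O(e^{-\beta T})$, and differentiation in $T$ only multiplies them by polynomially bounded factors. Hence they and $d(T)$ are $O(e^{-\eta L})$ together with all their derivatives, for any $\eta<2\beta$. By \eqref{e:def2} the same is true of $\lambda-\lambda^0(T)$.

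(ii) We compare $v$ with the two connecting orbits at $\lambda^0=\lambda^0(T)$. Let $v_+$ and $v_-$ solve \eqref{e:fenichel} for this parameter value, with $v_+(0)=(\theta^*(T)-T,\delta,0)$ and $v_-(0)=(\theta^*(T),0,\delta)$. Put
\[
 m_0(T)=\int_0^\infty A^u(v_+(t),\lambda^0)\,dt+\int_{-\infty}^0A^u(v_-(t),\lambda^0)\,dt .
\]
Both integrands are bounded by $K\delta e^{-\beta|t|}$, so $m_0$ is continuous and $2\pi$-periodic.

We have $h^c(\lambda^0)=\theta^*(T)-T$. Hence, by \eqref{e:def2} and \eqref{e:lam}, the differences $v(0)-v_+(0)$, $v(T)-v_-(0)$ and $\lambda-\lambda^0$ are all $O(Te^{-\beta T})$. Let $M\ge\beta$ be a Lipschitz constant in $(v,\lambda)$ of the right-hand side of \eqref{e:fenichel}, and let $\kappa=\beta/(2M)$. Gronwall's inequality yields
\[
 |v(t)-v_+(t)|+|v(T-t)-v_-(-t)|=O(Te^{-\beta T/2}),\qquad 0\le t\le\kappa T .
\]
The part of $m$ over $[\kappa T,T-\kappa T]$ is $O(e^{-\beta\kappa T})$ by \eqref{e:est}, and so are the parts of $m_0$ over $|t|\ge\kappa T$. Altogether
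\[
 m-m_0(T)=O(T^2e^{-\beta T/2})+O(e^{-\beta\kappa T}).
\]
Thus \eqref{e:l1} holds with $\hat a_u(L)=\delta e^{-m_0(2L)}$ and any $\eta<2\beta\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:shape}]
By \eqref{e:phi}, $\Phi(L)=\theta^*(2L)$, which is a diffeomorphism. The function $\zeta=z(\Phi(\cdot),0)$ is periodic. Its critical points are the points $\Phi^{-1}(\hat\varphi)$, and they are nondegenerate. So there are $c>0$ and disjoint intervals of a fixed length centred at these points such that $|\zeta''|\ge c$ on the intervals and $|\zeta'|\ge c$ off their interiors. By Lemma~\ref{l:fine}\,(i), $\lambda_2'-\zeta'$ and $\lambda_2''-\zeta''$ tend to zero as $L\to\infty$. For large $L$ it follows that $\lambda_2'$ has no zeros outside the intervals, while on each interval it changes sign and $\lambda_2''\ne0$.
\end{proof}

\section{Discussion and conclusion}\label{s:disc}

The proof uses the global geometry of the cycles only in Lemma~\ref{l:inverse}, which involves neither the flow near $P$ nor a large parameter. There, and in the definition of $\theta^*$, only the inequality $\chi'<1$ is needed. All our statements therefore remain true with this one-sided form of Hypothesis~\ref{h:EtoP}\,(ii).

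The flow near $P$ enters the theorem only through \eqref{e:est}. The parameters can be included in the iteration because they depend on the rates solely through $d(T)$, $v^u(0)$ and $v^s(T)$. These three numbers have exponentially small Lipschitz constants, so the size of the derivatives of $\Lambda$ and $h^c$ affects $L_0$ but not $\delta$.

We have treated the main theorem of \cite{KRV} and the accompanying lemma on turning points. The further results of that paper, on negative Floquet multipliers and on isolas, are not reproved here.

\end{document}
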